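\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Rational and discrete cohomology over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
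\newcommand{\UU}{\mathbf{U}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We extend the Cline--Parshall--Scott--van der Kallen comparison of rational and discrete cohomology to all infinite fields of characteristic $p$, in degrees up to the rank. For classical groups, we show that stable rational cohomology and stable discrete cohomology agree in these degrees for all finite dimensional rational coefficients. For the other split simple groups we reduce this statement to trivial coefficients, and for Borel subgroups we prove it in all degrees.
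\end{abstract}

\maketitle

\section{Introduction}

In this article, we compare the cohomology of an algebraic group with the cohomology of its group of points over an arbitrary infinite field of characteristic $p$. Let $\G$ be a split reductive group over $\Ff_p$, let $M$ be a finite dimensional rational $\G$--module over an algebraically closed field $k$, and let $K\subseteq k$ be an infinite subfield. The Frobenius endomorphism turns both $\G$ and the abstract group $\G(K)$ into difference groups. Following Cha{\l}upnik and Kowalski \cite{CK}, we attach to each of them its \emph{stable cohomology}, that is the colimit of the cohomology groups of the Frobenius twists $M^{(n)}$. Restriction of cochains gives the \emph{comparison map}
\[
c:\ H^i_{\st}(\G,M)=\colim_n H^i(\G,M^{(n)})\ra \colim_n H^i(\G(K),M^{(n)})=H^i_{\st}(\G(K),M).
\]
If $K$ is perfect, then the target is the ordinary group cohomology $H^i(\G(K),M)$.

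For $K=\bar{\Ff}_p$, the map $c$ is an isomorphism by the theorem of Cline, Parshall, Scott and van der Kallen \cite{CPSK} on finite groups of Lie type. Generalizing this theorem, and understanding it more conceptually, is the program formulated in \cite[Section 5.2]{CK}. Once $K$ contains a transcendental element, $\G(K)$ is no longer a union of finite groups and the proof from \cite{CPSK} does not apply. The best result known to us in this case is due to Djament and Touz\'e \cite{DT}. It concerns perfect fields and representations whose polynomial degree is small compared with the rank of the group. We say more about it in Section \ref{secearlier}.

Our main result (Theorem \ref{main}) removes both restrictions. Let $\G$ be one of the groups $\GL_{r+1}$, $\SL_{r+1}$, $\Sp_{2r}$, $\SO_{2r+1}$ (for $r\geqslant 1$) or $\SO_{2r}$ (for $r\geqslant 3$). We show that \emph{for every infinite field $K$ and every $M$, the comparison map is an isomorphism}
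\[
H^i_{\st}(\G,M)\simeq H^i_{\st}(\G(K),M)\qquad\text{for all } i\leqslant r.
\]
Thus the range depends neither on the module, nor on the field, nor on $p$. We also allow coefficients twisted by several embeddings of $K$ into $k$. For $\SL_{r+1}$ and $\Sp_{2r}$, this covers all finite dimensional $k$--linear representations of the abstract group $\G(K)$ (Corollary \ref{abstractrep}).

The idea is to treat all coefficients at once. We take the stable cohomology of $\G(K)$ with coefficients in the perfect closure of the coordinate ring of $\G$. The perfection of $\G$ acts on this cohomology, and we prove that the action is trivial in degrees at most $r$. Indeed, the cohomology is assembled from pieces indexed by the sets $J$ of simple roots. The Tits building pushes the piece of a non-empty $J$ above the degree $|J|$, and the Bruhat decomposition shows that $r-|J|$ further degrees are needed before a non-trivial representation can occur. This reduces the problem to trivial coefficients, for simple groups of every type (Theorem \ref{kunneth}). For classical groups, we then show that Frobenius is nilpotent on the mod $p$ homology in positive degrees up to the rank.

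The map $c$ is injective in all degrees, but we do not prove that it is surjective above the rank. That problem contains the analogue of the Friedlander--Milnor conjecture in the defining characteristic (see Section \ref{secopen}).

Here is the plan of the paper. Section 2 sets up stable cohomology in the language of perfect groups. Section 3 proves the comparison in all degrees for a class of solvable groups. Section 4 carries out the reduction to trivial coefficients, and Section 5 deals with classical groups. Section 6 contains applications and a discussion of earlier work.

\section{Stable cohomology and perfect groups}\label{secstable}

We fix an algebraically closed field $k$ of characteristic $p$ and an infinite field $K$ which embeds into $k$. We put $K_n:=K^{p^n}$. Two embeddings of $K$ into an algebraically closed field are called \emph{equivalent} if they differ by an integer power of the Frobenius map. We fix pairwise inequivalent embeddings $\tau_1,\ldots,\tau_m:K\to k$, and we set
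\[\Omega:=\{\Fr^j\circ\tau_a\ |\ j\in\Zz,\ 1\leqslant a\leqslant m\}.\]
The situation from the Introduction is the case $m=1$. We start with a classical fact.

\begin{lemma}\label{dense}
Let $\rho_1,\ldots,\rho_u$ be pairwise inequivalent embeddings of $K$ into an algebraically closed field $k'$. Then the image of $K$ in $(k')^u$ is Zariski dense. In particular, the characters $x\mapsto\prod_a\rho_a(x)^{e_a}$ of $K^{\times}$, where $e\in\Zz[1/p]^u$, are pairwise distinct.
\end{lemma}

\begin{proof}
The closure of the image is a subgroup of $\ga^u$. If it is proper, then some non-zero additive polynomial vanishes on it. This gives a linear relation between the maps $\Fr^j\circ\rho_a$. These maps are pairwise distinct since $K$ is infinite, which contradicts the linear independence of characters.
\end{proof}

By an algebraic group we mean a smooth connected affine group over $\Ff_p$. For such a group $\HH$, let $\wh{\HH}$ be the affine group scheme over $k$ whose coordinate ring is the perfect closure of $k[\HH^m]$:
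\[k[\wh{\HH}]=\colim\left(k[\HH^m]\xrightarrow{\ \Fr^*\ }k[\HH^m]\xrightarrow{\ \Fr^*\ }\cdots\right).\]
Modules over group schemes are always rational. A finite dimensional $\wh{\HH}$--module comes from one of the terms of this colimit, and the Hochschild complex commutes with filtered colimits. Hence, for an $\HH^m$--module $M$ over $k$, we have
\[H^i(\wh{\HH},M)=\colim_n H^i(\HH^m,M^{(n)})=H^i_{\st}(\HH^m,M).\]
In the same way, the facts about rational cohomology which we quote from \cite{Ja} pass to the groups $\wh{\HH}$.

We regard $\HH(K)$ as a subgroup of $\wh{\HH}(k)=\HH(k)^m$ through $(\tau_1,\ldots,\tau_m)$. By Lemma \ref{dense}, if $\HH$ is split solvable, then each $\HH(K_n)$ is dense in $\wh{\HH}$. For a split torus $\T$, the character group of $\wh{\T}$ is $X(\T)[1/p]^m$. Given $\theta\in\Omega$ and $\beta\in X(\T)$, we write $\theta\beta$ for the unique character of $\wh{\T}$ which equals $\theta\circ\beta$ on $\T(K)$.

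\begin{definition}
For an $\wh{\HH}$--module $M$, we define the complex of \emph{stable cochains}
\[D^*(\HH,M):=\colim_{n,\,M'}C^*(\HH(K_n),M'),\]
where $M'$ runs over the finite dimensional submodules of $M$, and $C^*$ is the usual complex of inhomogeneous cochains of an abstract group. Its cohomology is denoted by $H^*_{\st}(\HH(K),M)$.
\end{definition}

Since $\Fr^n$ maps $\HH(K)$ isomorphically onto $\HH(K_n)$, this agrees for finite dimensional $M$ with the definition from the Introduction. As vector spaces,
\[D^j(\HH,M)=D^j(\HH,k)\ot M,\]
so $D^*(\HH,-)$ is an exact functor. Restriction of cochains gives the comparison map
\[c:H^*(\wh{\HH},M)\ra H^*_{\st}(\HH(K),M).\]
It is the unique morphism of $\delta$--functors which is the inclusion of invariants in degree zero.

\begin{example}
Over imperfect fields, one has to stabilize on the discrete side as well. A non-zero derivation $\partial$ of $K$ gives a non-zero cocycle $g\mapsto\partial(g)g^{-1}$ on $\GL_n(K)$ with values in $\mathfrak{gl}_n(k)$. It vanishes on the Zariski dense subgroup $\GL_n(K^p)$, so it is not a coboundary. Its class dies in the stable cohomology.
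\end{example}

\section{Cohomology of contracting groups}\label{seccontr}

In this section, we prove the comparison theorem for a class of solvable groups which includes the Borel subgroups and the radicals of parabolic subgroups.

\begin{definition}
Let $\ZZ$ be a split torus. For $\beta\in X(\ZZ)$, let $\ga(\beta)$ be the additive group with $\ZZ$ acting through $\beta$. We call an algebraic group $\NN=\ZZ\ltimes\UU$ \emph{contracting} if there is a cocharacter $\gamma$ of $\ZZ$ and a $\ZZ$--stable central series of $\UU$ whose factors have the form $\ga(\beta)$ with $\langle\beta,\gamma\rangle>0$. We allow $\UU=1$.
\end{definition}

The main step is a computation in commutative algebra. We fix the following data:
\begin{itemize}
\item characters $\beta_1,\ldots,\beta_t$ of $\ZZ$ which are positive on $\gamma$;
\item a group $\Sigma$ of permutations of $\{1,\ldots,t\}$ such that $\beta_{s(j)}=\beta_j$ for all $s\in\Sigma$;
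\item a character $\lambda$ of $\wh{\ZZ}$.
\end{itemize}
Let $Q_n$ be the group algebra of $\ZZ(K_n)$ over $k$, and let
\[R_n:=\left(k\ot K_n^{\ot t}\right)^{\Sigma},\]
where the tensor products are over $\Ff_p$. The ring $R_n$ is a $Q_n$--algebra through
\[z\mapsto\beta(z):=1\ot\beta_1(z)\ot\cdots\ot\beta_t(z).\]
We write $k_{\lambda}$ for $k$ regarded as a $Q_n$--algebra through $\lambda$. Finally, let
\[S:=\{(\theta_1,\ldots,\theta_t)\in\Omega^t\ |\ \theta_1\beta_1+\cdots+\theta_t\beta_t=\lambda\}.\]
The set $S$ is finite. Indeed, pairing with $\gamma$ leads to an equation $\sum_jp^{f_j}\langle\beta_j,\gamma\rangle=b$ with $b$ fixed and $f_j\in\Zz$. Its largest term lies between $b/t$ and $b$, so there are finitely many solutions by induction on $t$. Every element of $S$ defines a $Q_n$--algebra map $R_n\to k_{\lambda}$, and together they give a map
\[\mathrm{ev}_n:R_n\ot_{Q_n}k_{\lambda}\ra k^{S/\Sigma}.\]

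\begin{lemma}\label{ring}
With the notation above, the following hold.
\begin{enumerate}
\item For $i>0$, the map $\Tor_i^{Q_{n+1}}(R_{n+1},k_{\lambda})\to\Tor_i^{Q_n}(R_n,k_{\lambda})$ is zero.
\item The map $\mathrm{ev}_n$ is surjective. There is $e$ such that for all $n$, the map $\ker(\mathrm{ev}_{n+e})\to\ker(\mathrm{ev}_n)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Tor--groups are the homotopy groups of the bar construction $Y_n$, which is the simplicial commutative ring with the terms $R_n\ot_kQ_n^{\ot j}\ot_kk_{\lambda}$. The $p$--th power map of $Y_n$ is the composite of an isomorphism $Y_n\to Y_{n+1}$ and the inclusion $Y_{n+1}\subseteq Y_n$. So it is enough to know that the $p$--th power map is zero on $\pi_i$ for $i>0$, which holds for every simplicial commutative $\Ff_p$--algebra \cite[Section 11]{BS}. We recall the reason: multiplication factors through the smash product, so the $p$--th power of a based map $S^i\to|Y_n|$ factors through the null-homotopic diagonal $S^i\to S^i\wedge S^i$.

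(2) Distinct $\Sigma$--orbits in $S$ give distinct maximal ideals of $R_n$, hence $\mathrm{ev}_n$ is surjective. Let $I_n\subseteq R_n$ be the ideal generated by the elements $\beta(z)-\lambda(z)$, and let $\mathfrak{a}_n$ be the kernel of $R_n\to k^{S/\Sigma}$. Then $\ker(\mathrm{ev}_n)=\mathfrak{a}_n/I_n$.

We show first that $\mathfrak{a}_0$ is the radical of $I_0$. A prime ideal containing $I_0$ lifts to the integral extension $k\ot K^{\ot t}$. So it comes from embeddings $\rho_1,\ldots,\rho_t$ of $K$ into an algebraically closed extension of $k$, which satisfy
\[\prod_j\rho_j(\beta_j(z))=\lambda(z)\qquad\text{for all }z\in\ZZ(K).\]
We put $z=\gamma(x)$ and collect the embeddings $\rho_j$ and $\tau_a$ into equivalence classes. A class containing no $\tau_a$ would appear with a positive total exponent, which is impossible by Lemma \ref{dense}. Hence all $\rho_j$ lie in $\Omega$. By the density of $\ZZ(K)$, we get $(\rho_1,\ldots,\rho_t)\in S$, so our prime contains $\mathfrak{a}_0$.

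Next, we find $e$ such that $y^{p^e}\in I_0$ for all $y\in\mathfrak{a}_0$. The space $R_0$ is spanned by orbit sums of pure tensors, and $\mathfrak{a}_0$ has finite codimension in it. Hence there is $\ell$ such that $\mathfrak{a}_0$ is spanned by those of its elements which are sums of $\ell$ pure tensors. Since Frobenius is additive, it suffices to treat these elements. Suppose that for each $e$ there is such an element $y_e$ with $y_e^{p^e}\notin I_0$. We pass to ultrapowers $K^{\mathcal U}$ and $k^{\mathcal U}$ along a non-principal ultrafilter on the set of indices $e$. The embeddings $\tau_a$ remain inequivalent, and the set $S$ does not change. Since $\Ff_p$ is finite, the natural map
\[k^{\mathcal U}\ot(K^{\mathcal U})^{\ot t}\ra(k\ot K^{\ot t})^{\mathcal U}\]
is injective. As $\ell$ is fixed, the sequence $(y_e)$ is the image of an element $y$ of the source. This element is $\Sigma$--invariant and vanishes on $S$. We apply the previous paragraph to $K^{\mathcal U}$, and we find $f$ such that $y^{p^f}$ is a finite combination of elements $\beta(z)-\lambda(z)$ with $\Sigma$--invariant coefficients. Then $y_e^{p^f}\in I_0$ for infinitely many $e$, a contradiction.

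Finally, the $p^n$--th power map is an isomorphism $R_0\to R_n$ taking $I_0$ to $I_n$ and $\mathfrak{a}_0$ to $\mathfrak{a}_n$. Therefore $\mathfrak{a}_{n+e}\subseteq I_n$.
\end{proof}

A direct system of vector spaces $(V_n)$ is \emph{negligible} if for every $n$ the map $V_n\to V_{n'}$ is zero for some $n'\geqslant n$. Negligible systems form a Serre class. A map of systems is an \emph{ind-isomorphism} if its kernel and cokernel are negligible. We regard a single vector space as a constant system.

\begin{theorem}\label{contr}
Let $\NN$ be a contracting group and $M$ be a finite dimensional $\wh{\NN}$--module. Then for all $i$, the space $H^i(\wh{\NN},M)$ is finite dimensional and the restriction map
\[H^i(\wh{\NN},M)\ra\left(H^i(\NN(K_n),M)\right)_n\]
is an ind-isomorphism. Moreover, $H^i(\wh{\NN},k)=0$ for $i>0$.
\end{theorem}

\begin{proof}
The composition factors of $M$ are characters of $\wh{\ZZ}$, so we may assume that $M$ is a character $\lambda$. We prove a more general claim, which is suitable for induction. Let $w=((\alpha_1,b_1),\ldots,(\alpha_s,b_s))$ be a list, where $\alpha_j\in X(\ZZ)$ are positive on $\gamma$ and $b_j\geqslant 0$. We put
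\[E(w):=\bigotimes_jH^{b_j}(\wh{\ga(\alpha_j)},k),\qquad W_n(w):=\bigotimes_jH_{b_j}(\ga(\alpha_j)(K_n),k).\]
These are modules over $\wh{\ZZ}$ and $\ZZ(K_n)$ respectively, and restriction gives an equivariant map $E(w)\to W_n(w)^*$. We claim that
\begin{equation}
H^i(\wh{\NN},E(w)\ot\lambda)\ra\left(H^i(\NN(K_n),W_n(w)^*\ot\lambda)\right)_n\tag{$*$}
\end{equation}
is an ind-isomorphism with a finite dimensional source. The empty list gives the first assertion of the theorem.

Suppose that $\UU\neq 1$, and let $\CC=\ga(\alpha)$ be the smallest non-trivial term of the central series. We compare the Hochschild--Serre spectral sequences of $\wh{\CC}\subseteq\wh{\NN}$ and $\CC(K_n)\subseteq\NN(K_n)$. The map between their terms $E_2^{ib}$ is the map $(*)$ for the group $\NN/\CC$ and the list $w$ extended by $(\alpha,b)$. By induction on $\dim\UU$, we are reduced to the case $\NN=\ZZ$. In this case, the source of $(*)$ vanishes for $i>0$, and the target is dual to $\Tor_i^{Q_n}(W_n(w),k_{\lambda})$.

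For an $\Ff_p$--vector space $V$, there is a natural isomorphism $H_b(V,k)\simeq F_b(k\ot V)$, where
\[F_b:=\bigoplus_{u+2v=b}\Lambda^u\ot\Gamma^v\quad(p>2),\qquad F_b:=\Gamma^b\quad(p=2).\]
For finite $V$ it is dual to the usual description of the cohomology ring, and the general case follows by taking colimits. On the rational side, we use \cite[Theorem 4.1]{CPSK}. For $p>2$, the ring $H^*(\wh{\ga},k)$ is free graded commutative on classes $x_{\theta}$ of degree $1$ and $y_{\theta}$ of degree $2$, where $\theta\in\Omega$. For $p=2$, it is the polynomial ring on the classes $x_{\theta}$. The class $x_{\theta}$ restricts to the functional $\theta$ on $\Lambda^1(k\ot K_n)$. The class $y_{\theta}$ comes from the Witt vectors of length two, and it restricts, up to sign, to the functional $\theta$ on the summand $\Gamma^1(k\ot K_n)$. Hence, for $F:=\bigotimes_jF_{b_j}$, we have
\[E(w)=\colim_{\Theta}F(k^{\Theta})^*,\]
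where $\Theta$ runs over the finite subsets of $\Omega$, and the restriction map is dual to the evaluation map $F(k\ot K_n)\to F(k^{\Theta})$.

Now $\Gamma^v(X)$ is the space of invariants of the symmetric group in $X^{\ot v}$. For $p>2$, the space $\Lambda^u(X)$ is a natural direct summand of the space of invariants of the alternating group in $X^{\ot u}$. So $F$ is a finite sum of direct summands of functors $X\mapsto(X^{\ot t})^{\Sigma}$, where $\Sigma$ only permutes factors belonging to the same entry of $w$. We may therefore replace $F$ with such a functor. Then $W_n(w)$ becomes $R_n$, and in degree zero the map $(*)$ becomes the dual of $\mathrm{ev}_n$. The claim follows from Lemma \ref{ring}.

If $\lambda=0$ and $t>0$, then $S$ is empty. The same induction then gives the last assertion.
\end{proof}

\begin{cor}\label{inj}
Let $\G$ be a split reductive group and $M$ be a $\wh{\G}$--module. Then the map $c:H^i(\wh{\G},M)\to H^i_{\st}(\G(K),M)$ is injective for all $i$.
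\end{cor}

\begin{proof}
A Borel subgroup $\B$ is contracting, so $c$ is bijective for $\B$. The restriction $H^i(\wh{\G},M)\to H^i(\wh{\B},M)$ is bijective by \cite[II.4.7]{Ja}.
\end{proof}

\section{Cohomology of reductive groups}\label{secred}

In this section, we reduce the comparison problem to trivial coefficients. Let $\G$ be a split reductive group with a split maximal torus $\T$, a Borel subgroup $\B\supseteq\T$ and the set of simple roots $\Delta$. We put $r:=|\Delta|$. For $J\subseteq\Delta$, let $\PP_J=\LL_J\ltimes\UU_J$ be the standard parabolic subgroup, so that $\PP_{\emptyset}=\B$ and $\PP_{\Delta}=\G$. Let $\ZZ_J$ be the maximal central torus of $\LL_J$. The radical $\NN_J=\ZZ_J\ltimes\UU_J$ of $\PP_J$ is a contracting group.

\subsection{The parabolic filtration}
The \emph{support} of a tuple of elements of $\G(K)$ is the smallest $J$ such that all its entries lie in $\PP_J(K)$. For a $\wh{\PP}_J$--module $M$, let
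\[\Phi_J(M)\subseteq D^*(\PP_J,M)\]
consist of the cochains which vanish on all tuples whose support is a proper subset of $J$. The face maps of the bar construction do not enlarge supports. Hence $\Phi_J(M)$ is a subcomplex. For the same reason, $D^*(\PP_J,M)$ has a finite filtration by subcomplexes, natural in $M$, whose subquotients are the complexes $\Phi_I(M)$ for $I\subseteq J$. As before, $\Phi_J^j(M)=\Phi_J^j(k)\ot M$.

\begin{lemma}\label{steinberg}
If $J\neq\emptyset$, then $H^i(\Phi_J(M))=0$ for $i\leqslant|J|$.
\end{lemma}

\begin{proof}
We may assume that $M$ is finite dimensional. We prove the vanishing for each field $K_n$ separately, and we denote this field by $K$. Let $P:=\PP_J(K)$ and $B:=\B(K)$. Let $\mathcal{E}$ be the contractible simplicial set of all tuples $(g_0,\ldots,g_j)$ in $P$. Let $\mathcal{E}'$ consist of the tuples contained in a coset $g\PP_I(K)$ for some $I\subsetneq J$. Our complex is $\Hom_P(C_*(\mathcal{E},\mathcal{E}'),M)$, and $C_*(\mathcal{E},\mathcal{E}')$ consists of free $\Zz[P]$--modules.

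The cosets of the maximal subgroups among the $\PP_I(K)$ give a cover of $\mathcal{E}'$ in which all non-empty intersections are contractible. The nerve of this cover is the Tits building of $\LL_J(K)$. By the Solomon--Tits theorem \cite[Chapter 4]{AB}, the homology of $(\mathcal{E},\mathcal{E}')$ is concentrated in degree $|J|$. There it is the Steinberg module $\St\subseteq\Zz[P/B]$, which is generated by the element
\[a:=\sum_{w\in W_J}(-1)^{\ell(w)}wB,\]
where $W_J$ is the Weyl group of $\LL_J$. So the $i$--th cohomology group is $\Ext_P^{i-|J|}(\St,M)$. It remains to show that every $f\in\Hom_P(\St,M)$ kills $a$.

We choose $\alpha\in J$ and let $\SL_2(K)$ act through the corresponding root homomorphism. Let $y$ be the part of the sum $a$ indexed by the elements $w$ with $w^{-1}\alpha>0$. Then $y$ is fixed by the upper triangular matrices, and $a=y-s_{\alpha}y$. Hence there is an equivariant map $\Zz[\mathbb{P}^1(K)]\to\Zz[P/B]$ sending $[\infty]$ to $y$ and $[\infty]-[0]$ to $a$. Let $u_+$ and $u_-$ be the two root subgroups of $\SL_2$, and let $v:=f(a)$. The identity
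\[([\infty]-[x])+([x]-[0])=[\infty]-[0]\]
gives
\[u_+(x)v+u_-(x^{-1})v=v\qquad\text{for all }x\in K^{\times}.\]
We expand the left-hand side in monomials $\prod_j\tau_j(x)^{e_j}$, where $e\in\Zz[1/p]^m$. Each of the two summands has the constant term $v$. The monomials are linearly independent by Lemma \ref{dense}. Thus $v+v=v$, and $v=0$.
\end{proof}

From now on, we use coordinate rings as coefficients. The module structure used for forming cochains is always the one given by right translations. Left translations then make $\Phi_I(k[\wh{\PP}_J])$, for $I\subseteq J$, a complex of $\wh{\PP}_J$--modules. Its terms are direct sums of copies of $k[\wh{\PP}_J]$, so they are injective.

\begin{lemma}\label{central}
For $I\subseteq J$, the torus $\wh{\ZZ}_J$ acts trivially on $H^*(\Phi_I(k[\wh{\PP}_J]))$.
\end{lemma}

\begin{proof}
Let $\NN:=\NN_J$. It is a normal subgroup of both $\PP_I$ and $\PP_J$. For $b>0$, we have $H^b(\wh{\NN},k[\wh{\PP}_J])=0$, since $\PP_J/\NN$ is affine \cite[I.4.10, I.5.13]{Ja}. Let $M\subseteq k[\wh{\PP}_J]$ be a finite dimensional submodule. The space $H^b(\wh{\NN},M)$ is finite dimensional, so it dies in $H^b(\wh{\NN},M')$ for some finite dimensional $M'\supseteq M$. By Theorem \ref{contr}, for every $n$ there is $n'$ such that the map
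\[H^b(\NN(K_n),M)\ra H^b(\NN(K_{n'}),M')\]
is zero.

We take the colimit, over $n$ and $M$, of the Hochschild--Serre spectral sequences of $\NN(K_n)\subseteq\PP_I(K_n)$. By the previous paragraph, only the bottom row survives. By density, the coefficients in this row are the spaces $M^{\wh{\NN}}$. Therefore the map
\[H^*_{\st}\left(\PP_I(K),k[\wh{\PP}_J]^{\wh{\NN}}\right)\ra H^*_{\st}\left(\PP_I(K),k[\wh{\PP}_J]\right)\]
is surjective. Since $\NN$ is normal in $\PP_J$, a function invariant under the right translations by $\wh{\NN}$ is also invariant under the left ones. So $\wh{\ZZ}_J$ acts trivially on the cohomology of $D^*(\PP_I,k[\wh{\PP}_J])$. Modules over $\wh{\ZZ}_J$ are semisimple, hence the lemma follows from the filtration of this complex by induction on $|I|$.
\end{proof}

\subsection{Reduction to trivial coefficients}
In the rest of this section, we assume that the root system of $\G$ is irreducible. The conjugates of $\T(k)$ generate $\G(k)$, so a $\wh{\G}$--module with no non-zero weights is trivial. In particular, an extension of trivial modules is trivial.

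\begin{lemma}\label{cousin}
Let $V$ be a $\wh{\PP}_J$--module on which $\wh{\ZZ}_J$ acts trivially. Then the $\wh{\G}$--module $R^a\ind_{\wh{\PP}_J}^{\wh{\G}}V$ is trivial for $a<r-|J|$.
\end{lemma}

\begin{proof}
This module is $H^a(\wh{\PP}_J,V\ot k[\wh{\G}])$. By passing to colimits, it is enough to prove the same statement for the groups $\PP_J^m\subseteq\G^m$ and for finite dimensional $V$. By Kempf's vanishing theorem, we may induce from $\B^m$ instead of $\PP_J^m$ \cite[II.4.5, II.4.6]{Ja}. We filter $V$ by characters of $\B^m$ and use the K\"unneth formula. So we have to show that $H^a(\G/\B,\mathcal{L}(\lambda))$ is a trivial module if $a<r-|J|$ and $\lambda\in X(\T)$ is trivial on $\ZZ_J$. The last condition means that $\lambda$ belongs to the rational span $\Qq J$ of $J$.

In this proof, we order the weights as in \cite{Ja}, so that the roots of the opposite Borel subgroup $\B'$ are positive. This does not affect $\Qq J$. We stratify $\G/\B$ by the cells $\B'w\B/\B$, as in \cite[Section 12]{Ke}. The open set $w\B'\B/\B$ is an affine space with coordinates of weights $-w\alpha$ for $\alpha>0$, and $\mathcal{L}(\lambda)$ is generated on it by a section of weight $w\lambda$. The cell is defined by the vanishing of the $\ell(w)$ coordinates of positive weight. Hence the local cohomology of $\mathcal{L}(\lambda)$ along the cell is concentrated in degree $\ell(w)$. It has a basis of monomials in which exactly these coordinates have negative exponents, so all its weights are $\leqslant w\lambda$. Thus every weight $\mu$ of $H^a(\G/\B,\mathcal{L}(\lambda))$ satisfies
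\[\mu\leqslant w\lambda\qquad\text{for some $w$ of length $a$.}\]

Since $|J|+a<r$, some simple root neither belongs to $\Qq J$ nor occurs in a reduced expression of $w$. Its coefficient in $w\lambda$ is zero, so its coefficient in $\mu$ is at most zero. But in an irreducible root system, all the coefficients of a non-zero dominant element of $\Qq\Delta$ are positive. Hence $0$ is the only possible dominant weight, and the module is trivial.
\end{proof}

The next result is the key step of our argument.

\begin{prop}\label{trivial}
The group $\wh{\G}$ acts trivially on $H^i_{\st}(\G(K),k[\wh{\G}])$ for $i\leqslant r$.
\end{prop}

\begin{proof}
By the parabolic filtration, it suffices to prove this for each $H^i(\Phi_J(k[\wh{\G}]))$. For $J=\emptyset$, Theorem \ref{contr} identifies this module with
\[H^i(\wh{\B},k[\wh{\G}])=R^i\ind_{\wh{\B}}^{\wh{\G}}k.\]
By Kempf's vanishing theorem, it is $k$ for $i=0$ and zero otherwise.

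Let $J\neq\emptyset$. The complex $\Phi_J(k[\wh{\G}])$ is obtained by applying $\ind_{\wh{\PP}_J}^{\wh{\G}}$ to the complex of injectives $\Phi_J(k[\wh{\PP}_J])$. So there is a spectral sequence of $\wh{\G}$--modules
\[E_2^{ab}=R^a\ind_{\wh{\PP}_J}^{\wh{\G}}H^b\left(\Phi_J(k[\wh{\PP}_J])\right)\ \Longrightarrow\ H^{a+b}\left(\Phi_J(k[\wh{\G}])\right).\]
By Lemma \ref{steinberg}, a non-zero term has $b>|J|$. If moreover $a+b\leqslant r$, then $a<r-|J|$, and the term is a trivial module by Lemmas \ref{central} and \ref{cousin}.
\end{proof}

\begin{theorem}\label{kunneth}
Let $\G$ be a split reductive group with an irreducible root system of rank $r$. For every $\wh{\G}$--module $M$ and $i\leqslant r$, there is a natural isomorphism
\[\bigoplus_{a+b=i}H^a_{\st}(\G(K),k)\ot H^b(\wh{\G},M)\simeq H^i_{\st}(\G(K),M).\]
On the summand with $a=0$, it is the comparison map.
\end{theorem}

\begin{proof}
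Let $A:=D^*(\G,k[\wh{\G}])$. It is a complex of injective $\wh{\G}$--modules. The isomorphism $(k[\wh{\G}]\ot M)^{\wh{\G}}\simeq M$ gives $(A\ot M)^{\wh{\G}}\simeq D^*(\G,M)$. In terms of hypercohomology,
\[\mathbb{H}^*(\wh{\G},A\ot M)\simeq H^*_{\st}(\G(K),M).\]
Let $A_0:=A^{\wh{\G}}=D^*(\G,k)$, and consider the spectral sequence
\[H^a(\wh{\G},H^b(A))\ \Longrightarrow\ H^{a+b}(A_0).\]
We have $H^a(\wh{\G},k)=0$ for $a>0$ \cite[II.4.11]{Ja}. By Proposition \ref{trivial}, the terms with $a>0$ and $b\leqslant r$ vanish. Hence the map $H^i(A_0)\to H^i(A)$ is bijective for $i\leqslant r$ and injective for $i=r+1$. In other words, $A/A_0$ has no cohomology in degrees $\leqslant r$. It follows that the map
\[H^*(A_0)\ot H^*(\wh{\G},M)=\mathbb{H}^*(\wh{\G},A_0\ot M)\ra\mathbb{H}^*(\wh{\G},A\ot M)\]
is bijective in degrees $\leqslant r$. Its restriction to $H^0(A_0)\ot H^*(\wh{\G},M)$ is a morphism of $\delta$--functors which agrees with $c$ in degree zero, so it equals $c$.
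\end{proof}

\section{Classical groups}\label{secclass}

In view of Theorem \ref{kunneth}, it remains to study trivial coefficients. In this section, we abbreviate $H_i(\HH(K),\Ff_p)$ to $H_i(\HH)$, and we denote by $\varphi$ its endomorphism induced by Frobenius. All homomorphisms of algebraic groups below are defined over $\Ff_p$, so the induced maps commute with $\varphi$.

A vector space with an endomorphism $\varphi$ is called \emph{nil} if $\varphi$ is nilpotent. Nil spaces form a Serre class, which is closed under tensoring with arbitrary spaces with an endomorphism. A \emph{nil-isomorphism} is a map with a nil kernel and a nil cokernel. For two maps $f,g$ commuting with $\varphi$, we write $f\equiv g$ if $f-g$ is killed by a power of $\varphi$. If $H_i(\HH)$ is nil, then $H^i_{\st}(\HH(K),k)=0$.

\begin{lemma}\label{tools}
\leavevmode
\begin{enumerate}
\item If $\NN$ is contracting, then $H_i(\NN)$ is nil for $i>0$.
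\item For a parabolic subgroup $\PP_J$ of a split reductive group, the maps $\LL_J\to\PP_J\to\LL_J$ induce nil-isomorphisms in each degree.
\item Suppose that $i>0$ and that $H_j(\G)$ is nil for $0<j<i$. If the homomorphisms $f,g:\G\to\HH$ have commuting images, then $(fg)_*\equiv f_*+g_*$ on $H_i(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is dual to Theorem \ref{contr} for $M=k$. For (2), we apply (1) to the normal subgroups $\NN_J(K)\subseteq\PP_J(K)$ and $\ZZ_J(K)\subseteq\LL_J(K)$. The two quotients are the same, and we conclude by the Hochschild--Serre spectral sequences. For (3), we factor $fg$ through the diagonal $\G\to\G\times\G$. In the K\"unneth decomposition of $H_i(\G\times\G)$, all the summands except the two extreme ones are nil.
\end{proof}

\subsection{Linear groups}
We use homological stability over infinite fields. The map $H_i(\GL_n)\to H_i(\GL_{\infty})$ is bijective for $i\leqslant n$ \cite{NS}, and the map $H_i(\SL_n)\to H_i(\SL_{\infty})$ is bijective for $i<n$ \cite{Sc}. The following argument is a homological form of the one used by Kratzer \cite{Kr} and Hiller \cite{Hi} for the $K$--theory of perfect rings.

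\begin{prop}\label{gl}
The space $H_i(\GL_n)$ is nil for $0<i\leqslant n$, and the space $H_i(\SL_n)$ is nil for $0<i<n$.
\end{prop}

\begin{proof}
We use induction on $i$, and we fix $n\geqslant i$. A rational representation $V$ of $\GL_n$ over $\Ff_p$ induces a map $H_i(\GL_n)\to H_i(\GL_{\infty})$. Let $[V]$ be its class modulo $\equiv$. By items (2) and (3) of Lemma \ref{tools}, $[V]$ is additive on short exact sequences. So it is defined on the Grothendieck group, which is the ring of symmetric Laurent polynomials in $n$ variables.

Let $V$ be the standard representation. The characters of $V^{(1)}$ and $V^{\ot p}$ are congruent modulo $p$, hence $[V^{(1)}]=[V^{\ot p}]$. The action on $V^{\ot p}$ is a product of $p$ commuting and mutually conjugate actions. By Lemma \ref{tools}(3), we get $[V^{\ot p}]=0$. But $V^{(1)}$ induces the composite of $\varphi$ and the stabilization isomorphism. Thus $H_i(\GL_n)$ is nil.

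The homomorphism $g\mapsto\mathrm{diag}(g,\det(g)^{-1})$ shows that the inclusion $\SL_n\subseteq\SL_{n+1}$ factors through $\GL_n$. So $H_i(\SL_n)$ embeds into $H_i(\GL_n)$ for $i<n$.
\end{proof}

\subsection{Symplectic and orthogonal groups}
Let $\G_n$ be one of the series $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$. Here $\SO$ stands for the split connected group, also when $p=2$. We start with a stability statement.

\begin{prop}\label{stab}
Let $n\geqslant 2$, and let $n\geqslant 3$ in the case of $\SO_{2n}$. Then the relative homology $H_i(\G_n,\G_{n-1})$ is nil for $i\leqslant n$.
\end{prop}

\begin{proof}
For any split reductive group, let $C(J)$ be the bar complex of $\LL_J(K)$ with coefficients in $\Ff_p$, and let
\[\overline{C}(J):=C(J)\Big/\sum_{I\subsetneq J}C(I).\]
Defining supports by means of Levi subgroups, we filter $C(J)$ with the subquotients $\overline{C}(I)$ for $I\subseteq J$. These complexes map to their analogues formed with parabolic subgroups. By Lemma \ref{tools}(2) and induction on $|J|$, these maps are nil-isomorphisms on homology. So, by the proof of Lemma \ref{steinberg}, we have:
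\begin{equation}
H_i(\overline{C}(J))\text{ is nil for }J\neq\emptyset\text{ and }i\leqslant|J|.\tag{$\dagger$}
\end{equation}
By Proposition \ref{gl} and Lemma \ref{tools}(1), we also have:
\begin{equation}
H_i(\GL_s,\gm\times\GL_{s-1})\text{ is nil for }i\leqslant s.\tag{$\ddagger$}
\end{equation}

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots of $\G_n$ in the standard numbering, and let $\Delta_j:=\{\alpha_{n-j+1},\ldots,\alpha_n\}$. The Levi subgroup of $\Delta\setminus\{\alpha_1\}$ is $\gm\times\G_{n-1}$. So it suffices to show that the complex $C(\Delta)/C(\Delta\setminus\{\alpha_1\})$ has nil homology in degrees $\leqslant n$. For $j<n$, let $F_j$ be its subcomplex spanned by the tuples whose support does not contain $\Delta_{j+1}$. The quotient by $F_{n-1}$ is $\overline{C}(\Delta)$, which is covered by $(\dagger)$.

Let $0\leqslant j<n$, where $j\geqslant 2$ in the case of $\SO_{2n}$. The supports occurring in $F_j/F_{j-1}$ contain $\alpha_1$ and $\Delta_j$, and they omit $\alpha_{n-j}$. The Levi subgroup of $\Delta\setminus\{\alpha_{n-j}\}$ is $\GL_{n-j}\times\G_j$. By the K\"unneth formula,
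\[H_*(F_j/F_{j-1})\simeq H_*(\GL_{n-j},\gm\times\GL_{n-j-1})\ot H_*(\overline{C}(\Delta_j)),\]
where the last complex is formed in the group $\G_j$. The first factor is nil in degrees $\leqslant n-j$ by $(\ddagger)$, and the second one is nil in degrees $<j$ by $(\dagger)$. Hence the product is nil in degrees $\leqslant n$.

In the case of $\SO_{2n}$, it remains to consider $F_1$. It is the sum of two copies of the complex of the pair $(\GL_n,\gm\times\GL_{n-1})$. They intersect in the complex of the pair $(\GL_{n-1},\gm\times\GL_{n-2})\times\gm$. We conclude by $(\ddagger)$ and the Mayer--Vietoris sequence.
\end{proof}

\begin{prop}\label{spo}
Let $r\geqslant 1$, and let $r\geqslant 2$ in the case of $\SO_{2r}$. Then $H_i(\G_r)$ is nil for $0<i\leqslant r$.
\end{prop}

\begin{proof}
We use induction on $i$, so Lemma \ref{tools}(3) applies to $\G_r$. For $n\geqslant r$, let $\iota:\G_r\to\G_n$ be the standard inclusion. By Proposition \ref{stab}, the kernel of $\iota_*$ on $H_i(\G_r)$ is nil. So it suffices to show that $\iota_*\equiv 0$ for some $n$.

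We will use the following observation. If a homomorphism $f:\G_r\to\G_n$ preserves a totally isotropic subspace of dimension $n$, then $f_*\equiv 0$. Indeed, $f$ factors through a parabolic subgroup with the Levi factor $\GL_n$, and we apply Lemma \ref{tools}(2) and Proposition \ref{gl}. Below, $V$ is the standard representation of $\G_r$ over $\Ff_p$ with its form.

Let $p>2$. The form $\langle 1,1,1,1\rangle$ is hyperbolic over $\Ff_p$. Hence the orthogonal sum $V^{\oplus 4}=V\ot\langle 1,1,1,1\rangle$ has a $\G_r$--stable totally isotropic subspace of half its dimension. In the case of $\SO_{2r+1}$, we add a line with the trivial action, whose form is chosen so that the complement of the first copy of $V$ is hyperbolic. In each case, we obtain a homomorphism $f:\G_r\to\G_n$ with $f_*\equiv 0$. It is a product of four commuting homomorphisms, the first of which is $\iota$. They are conjugate in $\G_n(\Ff_p)$: one exchanges two copies of $V$, and changes the sign on one of them if the determinant requires it. Thus $4\iota_*\equiv 0$, as needed.

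Let $p=2$ and $\G_r=\Sp_{2r}$. The product form on $V\ot V$ is alternating, so we get a homomorphism $f:\G_r\to\Sp(V\ot V)$. It is the product of the commuting homomorphisms $g\mapsto g\ot 1$ and $g\mapsto 1\ot g$. Each of them preserves a Lagrangian subspace, hence $f_*\equiv 0$. On the other hand, let $s$ be the flip of $V\ot V$, and let $Y$ be the image of $1+s$. Then $Y$ is stable and $Y\subseteq Y^{\perp}=\ker(1+s)$. The map $x\mapsto x\ot x$ identifies $V^{(1)}$ with the symplectic space $Y^{\perp}/Y$. So $f$ lands in a parabolic subgroup with the Levi factor $\GL(Y)\times\Sp_{2r}$, and its component in $\Sp_{2r}$ is the Frobenius map. Since $\dim Y\geqslant r$, the space $H_i(\GL(Y))$ is nil. By Lemma \ref{tools}, we get $f_*\equiv\iota_*\circ\varphi$. Thus $\iota_*\equiv 0$.

Finally, we treat the orthogonal groups for $p=2$. The Frobenius endomorphism of $\SO_{2r+1}$ factors through the special isogeny $\SO_{2r+1}\to\Sp_{2r}$, so $H_i(\SO_{2r+1})$ is nil. The inclusion $\iota:\SO_{2r}\to\SO_{2r+2}$ factors through $\SO_{2r+1}$, the stabilizer of a non-singular vector. So $\iota_*\equiv 0$ in this case as well.
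\end{proof}

\subsection{The comparison theorem}
We call $\G$ a \emph{classical group of rank $r$} if it is one of $\GL_{r+1}$, $\SL_{r+1}$, $\Sp_{2r}$, $\SO_{2r+1}$ with $r\geqslant 1$, or $\SO_{2r}$ with $r\geqslant 3$. We can now prove our main result.

\begin{theorem}\label{main}
Let $\G$ be a classical group of rank $r$, let $K$ be an infinite field of characteristic $p$, and let $M$ be a $\wh{\G}$--module. Then the comparison map
\[c:H^i(\wh{\G},M)\ra H^i_{\st}(\G(K),M)\]
is injective for all $i$ and bijective for $i\leqslant r$.
\end{theorem}

\begin{proof}
By Propositions \ref{gl} and \ref{spo}, we have $H^a_{\st}(\G(K),k)=0$ for $0<a\leqslant r$. The result follows from Corollary \ref{inj} and Theorem \ref{kunneth}.
\end{proof}

\begin{remark}\label{exc}
In a split simple group of exceptional type, each $\LL_{\{\alpha\}}$ is the product of $\GL_2$ and a torus. By Proposition \ref{gl} and $(\dagger)$, all the complexes $\overline{C}(J)$ then have nil homology in degrees $1$ and $2$. Hence $c$ is bijective for $i\leqslant 2$. In particular, Theorem \ref{main} also holds in type $G_2$.
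\end{remark}

\section{Applications, earlier work and open problems}

In this section, we derive some consequences of Theorem \ref{main}. We then describe its relation to the literature, and we point out what is left open.

\subsection{Perfect fields, abstract representations and generic Frobenius}
For a perfect field we have $K_n=K$, so no colimit is needed on the discrete side. Taking $m=1$, we get the following.

\begin{cor}\label{perfect}
Let $\G$ be a classical group of rank $r$, let $K\subseteq k$ be an infinite perfect field, and let $M$ be a finite dimensional rational $\G$--module over $k$. Then
\[H^i(\G(K),M)\simeq H^i_{\st}(\G,M)\qquad\text{for } i\leqslant r.\]
\end{cor}

In particular, the left-hand side is finite dimensional and does not depend on $K$. By \cite{CPSK}, it equals $H^i(\G(\Ff_q),M)$ for large $q$. By \cite[Section 4.3]{CK}, it is also the difference rational cohomology group $H^{i+1}_{\sigma}(\G,M^{\infty})$ for $\sigma=\Fr$.

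The next corollary is the reason for which we have allowed several embeddings.

\begin{cor}\label{abstractrep}
Let $\G$ be $\SL_{r+1}$ or $\Sp_{2r}$, and let $M$ be any finite dimensional $k$--linear representation of the abstract group $\G(K)$. For suitable $\tau_1,\ldots,\tau_m$ and $n$, the action of $\G(K_n)$ on $M$ extends to an action of $\wh{\G}$, and
\[\colim_jH^i(\G(K_j),M)\simeq H^i(\wh{\G},M)\qquad\text{for } i\leqslant r.\]
\end{cor}

\begin{proof}
By the theorem of Borel and Tits \cite[Th\'eor\`eme 10.3]{BT}, each composition factor of $M$ is a tensor product of irreducible rational modules twisted by embeddings $K\to k$. (The theorem concerns projective representations, which is enough since $\G$ is simply connected and $\G(K)$ is perfect.) We choose $\tau_1,\ldots,\tau_m$ so that each embedding which occurs is equivalent to one of them. Then all the composition factors are $\wh{\G}$--modules.

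We proceed by induction on the length. Suppose that $M$ is an extension of $M''$ by $M'$, and that the actions of $\G(K_n)$ on $M'$ and $M''$ extend to $\wh{\G}$. By Theorem \ref{main} for $i=1$, after increasing $n$, the class of this extension comes from $H^1(\wh{\G},\Hom_k(M'',M'))$. So the action on $M$ extends too. We apply Theorem \ref{main} once more to obtain the formula.
\end{proof}

For perfect $K$, the existence of the extension to $\wh{\G}$ is due to Seitz \cite{Se}.

It was suggested in \cite{CK} that the comparison theorem is related to Hrushovski's generic Frobenius \cite{Hr}. The fixed field of an ultraproduct of Frobenius automorphisms is an ultraproduct of finite fields, and Corollary \ref{perfect} applies to it. This yields a uniform statement about finite groups. The link between such statements and homology over large fields goes back to Beke \cite{Be}. By the \emph{length} of a chain in the bar complex, we mean the number of its non-zero terms.

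\begin{cor}
Let $\G$ be a classical group of rank $r$, and let $0<i\leqslant r$. For every $\ell$ there is $b$ with the following property. If $q\geqslant b$ is a power of $p$, then every $i$--cycle of length $\leqslant\ell$ in $C_*(\G(\Ff_q),\Ff_p)$ is the boundary of a chain of length $\leqslant b$.
\end{cor}

\begin{proof}
Suppose that for each $b$ there is a counterexample $z_b$ over a field $\Ff_{q_b}$. A non-principal ultraproduct $K$ of these fields is infinite and perfect. The sequence $(z_b)$ defines a cycle $z$ in $C_i(\G(K),\Ff_p)$. The map $\varphi$ is both bijective and nilpotent on $H_i(\G(K),\Ff_p)$, so this group vanishes. Hence $z$ bounds a chain of some finite length. By {\L}o\'s's theorem, infinitely many $z_b$ bound chains of that length, a contradiction.
\end{proof}

\subsection{Comparison with earlier work}\label{secearlier}
The closest earlier result is \cite[Theorem 4]{DT}. There $K$ is infinite and perfect, and $V,W$ are polynomial representations of $\GL_n$ of degree at most $d$. Djament and Touz\'e identify $\Ext^i_{\GL_n(K)}(V,W)$ with the rational Ext--group between $V^{(s)}$ and $W^{(s)}$, provided that
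\[i<2p^s\qquad\text{and}\qquad n\geqslant\max\{dp^s,\,4p^s+2d+1\}.\]
They also obtain analogues for symplectic and orthogonal groups. Their proof goes through functor homology and twisted homological stability, which is why the degree $d$ enters the range. For a fixed group, it reaches only finitely many simple polynomial modules. Theorem \ref{main} applies to all modules as soon as $n>i$, and it covers imperfect fields. On the other hand, \cite{DT} specifies how many Frobenius twists are needed, while we do not. Our proof uses neither functor homology nor the main theorem of \cite{CPSK}.

Several of our ingredients have predecessors. Using a central torus to kill the homology of a unipotent group is a classical device, see \cite{NS}, where rings of symmetric tensors are used as well. Lemma \ref{ring} determines what survives this process, and its first part rests on the vanishing of Frobenius on higher homotopy groups from \cite{BS}. The use of $k[\G]$ as a universal module of coefficients is close to the treatment of finite groups by Bendel, Nakano and Pillen \cite{BNP}. Proposition \ref{trivial} is an analogue of the result of Calegari and Emerton \cite{CE} that the action on stable completed homology is trivial. Lemma \ref{cousin} is based on Kempf's Cousin complex \cite{Ke}. In type $A$, related triviality statements were proved by Raicu and VandeBogert \cite{RV}. Buildings were used to prove stability for classical groups by Essert \cite{Es}, and to prove vanishing below the rank for unitary coefficients by Bader and Sauer \cite{BaS}.

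\subsection{Beyond the rank}\label{secopen}
We expect $c$ to be bijective for all split reductive groups and in all degrees, but we have not proved it. For the simple groups not covered by Theorem \ref{main} and Remark \ref{exc}, such as the spin groups and the groups of types $F_4$ and $E$, Theorem \ref{kunneth} shows exactly what is missing up to the rank. It is the vanishing of $H^a_{\st}(\G(K),k)$ for $0<a\leqslant r$.

Above the rank, the case of trivial coefficients already asks whether $\SL_2(K)$ is $\Ff_p$--acyclic for every algebraically closed field $K$ of characteristic $p$. This is the analogue of the Friedlander--Milnor conjecture in the defining characteristic, and as far as we know it is open (compare the discussion in the introduction of \cite{DT}). By Theorem \ref{contr} and the parabolic filtration, the full comparison would follow if the complexes $\Phi_J(M)$ were acyclic for all $J\neq\emptyset$. Lemma \ref{steinberg} proves this in the first degree where they could have cohomology.

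\end{document}
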